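\documentclass{article}
\usepackage{fullpage,amsthm,amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ne}{\mathcal N}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\sgn}{\operatorname{sgn}}
\newtheorem*{defi}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{obs}{Observation}
\newtheorem{prop}{Proposition}
\newtheorem{conj}{Conjecture}
\newtheorem{theo}{Theorem}
\newtheorem{cor}{Corollary}

\begin{document}
\title{Minkowski sums of lattice tiles and the neighbor polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Codenotti, Freyer and Krivoku\'ca (2026) proved that if two planar lattice tiles have nested sets of neighbors, then all their Minkowski convex combinations give lattice coverings. We show that this Brunn--Minkowski property holds in dimension 3 and fails in every dimension $d\ge4$, where we replace it by an inequality with a dimension-free constant. We also confirm their prediction that the least possible volume of the convex hull of the neighbors of a tile in $\R^d$ is $d+1$.
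\end{abstract}

\section{Introduction}

The covering radius of a convex body $K\subset\R^d$ is
\[
\mu(K)=\inf\{t>0:\ tK+\Z^d=\R^d\}.
\]
It is one of the basic functionals of the geometry of numbers, and it plays a central part in integer programming through the flatness theorem \cite{KL88}. Its reciprocal is monotone, translation invariant and homogeneous of degree one, as is $|K|^{1/d}$, where $|K|$ is the volume. One may therefore hope for an analogue of the Brunn--Minkowski inequality,
\begin{equation}\label{eq:BM}
\mu(K_1+K_2)^{-1}\ \ge\ \mu(K_1)^{-1}+\mu(K_2)^{-1}.
\end{equation}

This question was recently studied by Codenotti, Freyer and Krivoku\'ca \cite{CFK26}. They present two parallelograms, found by Santos and Schymura, which violate \eqref{eq:BM}. They then prove that in the plane \eqref{eq:BM} holds with the optimal factor $\frac34$ on the right. They also give an arithmetic condition under which nothing is lost. Call $Q$ a \emph{tile} if it is a convex body whose integer translates cover $\R^d$ and have disjoint interiors, and call
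\[
N(Q)=(Q-Q)\cap\Z^d
\]
its set of \emph{neighbors}. By \cite[Theorem 1.3]{CFK26}, if $Q_1,Q_2$ are planar tiles with $N(Q_1)\subset N(Q_2)$, then
\begin{equation}\label{eq:comb}
(1-\lambda)Q_1+\lambda Q_2+\Z^d=\R^d\qquad\text{for all }\lambda\in[0,1].
\end{equation}
In other words, \eqref{eq:BM} holds for all dilates of $Q_1$ and $Q_2$. Property \eqref{eq:comb} is also what is needed in \cite{CFK26} to build minimal covering bodies as Cayley sums.

In higher dimension the same hypothesis leads the authors of \cite{CFK26} to the lattice polytope $P_Q=\conv N(Q)$, which we call the \emph{neighbor polytope}, and to the infimum $\nu_d$ of its volume over all tiles $Q\subset\R^d$. They prove that $|P_Q|\ge d+1$ when $Q$ is a Voronoi cell, and they put forward the following statement as plausible.

\begin{conj}[\cite{CFK26}]\label{conj}
For every $d$, one has $\nu_d=d+1$.
\end{conj}

As they point out, it would give $\mu(Q_1+Q_2)^{-1}\ge 1+(1+\frac1d)2^{-d}$ for tiles with nested sets of neighbors. The trivial lower bound is $1$, and \eqref{eq:comb} would give $2$.

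We prove Conjecture~\ref{conj}, for arbitrary compact covering sets. We find exactly the dimensions in which nested neighbors imply \eqref{eq:comb}, namely $d\le3$. In all dimensions we obtain $\mu(Q_1+Q_2)^{-1}\ge\frac32+\frac1{2d}$, so that the exponentially small gain above becomes a constant one. We do not determine the best constant for $d\ge4$.

The point of our approach is to record all the intersections among the translates of a body, and not only the pairwise ones. The tools are classical: the map to the nerve of a covering, which goes back to Alexandrov, and a fixed point argument of Knaster--Kuratowski--Mazurkiewicz type \cite{KKM29}. The counterexample uses a phenomenon known from the reduction theory of quadratic forms, where different Delaunay triangulations can have the same edges \cite{RB76,DK22}.

Section~\ref{sec:main} contains the definitions, the statements, and those proofs that take only a few lines. Theorem~\ref{thm:dim}, on the validity of \eqref{eq:comb}, is proved in four steps in Section~\ref{sec:dim}. Conjecture~\ref{conj} is proved in Section~\ref{sec:vol}, and Section~\ref{sec:rem} lists some questions that remain.

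\section{Main Results}\label{sec:main}

A compact set $Q\subset\R^d$ is \emph{covering} if $Q+\Z^d=\R^d$. We define $N(Q)$ and $P_Q$ as above for every such set. Tiles are centrally symmetric polytopes \cite{McM80}, and we center them at the origin when convenient. Everything below is invariant under linear changes of variables, so $\Z^d$ may be replaced by any lattice.

\begin{defi}
The \emph{nerve} of a nonempty compact set $Q\subset\R^d$ is the family $\Ne(Q)$ of finite nonempty sets $\sigma\subset\Z^d$ such that
\[
\bigcap_{z\in\sigma}(Q+z)\ne\emptyset .
\]
It is \emph{flag} if it contains every finite nonempty $\sigma\subset\Z^d$ with $\sigma-\sigma\subset N(Q)$.
\end{defi}

The nerve does not change when $Q$ is translated, and it is invariant under the action of $\Z^d$. A pair $\{z,z'\}$ belongs to it exactly when $z-z'\in N(Q)$. Thus the nerve is flag when pairwise intersecting integer translates of $Q$ always share a point. Two simple properties will be used repeatedly.

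\begin{obs}\label{obs:sum}
If $\lambda_1,\dots,\lambda_M\ge0$ have sum $1$, then
$\Ne(K_1)\cap\dots\cap\Ne(K_M)\subset\Ne(\lambda_1K_1+\dots+\lambda_MK_M)$.
\end{obs}

\begin{proof}
Suppose that $x_i-z\in K_i$ for all $i$ and all $z\in\sigma$, and put $x=\sum_i\lambda_ix_i$. Then $x-z=\sum_i\lambda_i(x_i-z)$ lies in $\sum_i\lambda_iK_i$ for all $z\in\sigma$.
\end{proof}

\begin{obs}\label{obs:jung}
For every compact covering set $Q$, we have $\Ne(Q)\subset\Ne\big(\frac d{d+1}P_Q\big)$.
\end{obs}

\begin{proof}
This is the usual proof of Bohnenblust's inequality \cite{Boh38}. By Helly's theorem it is enough to consider $\sigma\in\Ne(Q)$ with $k\le d+1$ elements. Let $b$ be its barycenter. Since $\sigma-\sigma\subset P_Q$, and $P_Q$ is convex and contains $0$, for each $z\in\sigma$ we get
\[
b-z=\frac1k\sum_{z'\in\sigma\setminus\{z\}}(z'-z)\in\frac{k-1}kP_Q\subset\frac d{d+1}P_Q .\qedhere
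\]
\end{proof}

Our first result decides in which dimensions the planar theorem of \cite{CFK26} remains true.

\begin{theo}\label{thm:dim}
\begin{enumerate}
\item Let $Q_1\subset\R^d$ be a covering convex body and $Q_2$ a tile, with $N(Q_1)\subset N(Q_2)$. Assume that $d\le3$, or that $Q_2$ is a parallelepiped, or that $Q_2$ is a zonotope whose integer translates meet face to face. Then \eqref{eq:comb} holds.
\item For every $d\ge4$ there are face-to-face tiles $Q_1,Q_2\subset\R^d$ with $N(Q_1)=N(Q_2)$ such that $\frac12Q_1+\frac12Q_2$ is not covering.
\end{enumerate}
\end{theo}

The second result settles Conjecture~\ref{conj}, with no convexity assumption.

\begin{theo}\label{thm:vol}
Let $Q\subset\R^d$ be a compact covering set. Then every point of $\R^d$ belongs to at least $d+1$ integer translates of $P_Q$, and
\[
|P_Q|\ge d+1,\qquad \mu(P_Q)\le\frac d{d+1}.
\]
For each $d$ there is a tile for which both inequalities are equalities. In particular $\nu_d=d+1$.
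\end{theo}

The positive statements rest on the following criterion, which is proved in Section~\ref{ss:nerve}.

\begin{theo}\label{thm:nerve}
Let $Q\subset\R^d$ be a compact covering set and let $K\subset\R^d$ be compact and convex. If $\Ne(Q)\subset\Ne(K)$, then $K$ is covering.
\end{theo}

It gives superadditivity with no loss, in any dimension and for any number of summands, once the hypothesis on neighbors is replaced by one on nerves.

\begin{cor}\label{cor:sum}
Let $K_1,\dots,K_M$ be convex bodies whose nerves all contain the nerve of one compact covering set. Then for all $t_1,\dots,t_M\ge0$, not all zero,
\[
\mu(t_1K_1+\dots+t_MK_M)^{-1}\ge t_1+\dots+t_M .
\]
\end{cor}

\begin{proof}
By homogeneity we may assume that $\sum_it_i=1$. Now combine Observation~\ref{obs:sum} with Theorem~\ref{thm:nerve}.
\end{proof}

For instance, the Voronoi cell of a positive definite quadratic form $q$ is the set of points $x$ that minimize $q$ on $x+\Z^d$. Its nerve consists of the sets of lattice points that lie in a common Delaunay cell of $q$. So Corollary~\ref{cor:sum} applies to the Voronoi cells of $q_1,\dots,q_M$ whenever the Delaunay subdivision of some form refines those of all the $q_i$.

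Finally, although \eqref{eq:comb} fails for $d\ge4$, nested neighbors always yield an inequality whose constant does not deteriorate with the dimension.

\begin{theo}\label{thm:free}
Let $Q_1\subset\R^d$ be a covering convex body and $Q_2$ a centrally symmetric convex body, with $N(Q_1)\subset N(Q_2)$. Then for all $s,t\ge0$, not both zero,
\begin{equation}\label{eq:free}
\mu(sQ_1+tQ_2)^{-1}\ge s+\frac{d+1}{2d}\,t .
\end{equation}
If $Q_2$ is covering as well, for example if it is a tile, then
\[
\mu(sQ_1+tQ_2)^{-1}\ge\frac{2d}{3d-1}\,(s+t)>\frac23\,(s+t).
\]
\end{theo}

\begin{proof}
Center $Q_2$ at the origin. Then $P_{Q_1}\subset Q_2-Q_2=2Q_2$. By Observation~\ref{obs:jung}, the nerve of $K=\frac{2d}{d+1}Q_2$ contains $\Ne(Q_1)$. Since $tQ_2=\frac{d+1}{2d}\,tK$, Corollary~\ref{cor:sum} applied to $Q_1$ and $K$ gives \eqref{eq:free}.

If $Q_2$ is covering, the left side of \eqref{eq:free} is also at least $t$. Averaging the two bounds with weights $\frac{2d}{3d-1}$ and $\frac{d-1}{3d-1}$ gives the second claim.
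\end{proof}

\section{Proof of Theorem~\ref{thm:dim}}\label{sec:dim}

\subsection{From nerves to coverings}\label{ss:nerve}

We begin with two standard lemmas.

\begin{lem}\label{lem:pu}
Let $Q$ be a compact covering set. There is a continuous, compactly supported function $\varphi:\R^d\to[0,1]$ such that, for every $x\in\R^d$,
\[
\sum_{z\in\Z^d}\varphi(x-z)=1\qquad\text{and}\qquad\{z\in\Z^d:\ \varphi(x-z)>0\}\in\Ne(Q).
\]
\end{lem}

\begin{proof}
Let $B$ be the closed unit ball. Up to integer translation, $\Ne(Q+B)$ has finitely many members. By compactness, each one that is not in $\Ne(Q)$ is absent from $\Ne(Q+\delta B)$ for small $\delta$. So we may fix $\delta\in(0,1]$ with $\Ne(Q+\delta B)=\Ne(Q)$. Put
\[
\psi(x)=\max\{0,\ \delta-\operatorname{dist}(x,Q)\},\qquad \varphi(x)=\frac{\psi(x)}{\sum_{z\in\Z^d}\psi(x-z)} .
\]
The denominator is a locally finite sum, it is periodic, and it is at least $\delta$ because $Q$ is covering. If $\varphi(x-z)>0$, then $x\in Q+\delta B+z$. Both properties follow.
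\end{proof}

\begin{lem}\label{lem:onto}
A continuous map $g:\R^d\to\R^d$ with $g(x+z)=g(x)+z$ for all $x\in\R^d$ and $z\in\Z^d$ is onto.
\end{lem}

\begin{proof}
The map $g(x)-x$ is continuous and periodic, so its norm is bounded by some $R>0$. Given $y$, the map $x\mapsto y+x-g(x)$ sends the ball $y+RB$ to itself. By Brouwer's theorem it has a fixed point $x$, and $g(x)=y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nerve}]
For each $\sigma\in\Ne(Q)$, choose a point
\[
c(\sigma)\in\bigcap_{z\in\sigma}(K+z).
\]
No finite nonempty set is fixed by a nonzero translation. Hence we can make one choice in each orbit and extend it by $c(\sigma+z)=c(\sigma)+z$.

Take $\varphi$ from Lemma~\ref{lem:pu} and consider its level sets
\[
\sigma_t(x)=\{z\in\Z^d:\ \varphi(x-z)>t\},\qquad 0<t<1 .
\]
Each is empty or belongs to $\Ne(Q)$. Writing $\#$ for cardinality, we have
\begin{equation}\label{eq:layers}
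\int_0^1\#\sigma_t(x)\,dt=\sum_z\varphi(x-z)=1 .
\end{equation}
Define
\[
g(x)=\int_0^1\#\sigma_t(x)\;c(\sigma_t(x))\,dt,
\]
where the integrand is $0$ when $\sigma_t(x)$ is empty.

If $t$ is not one of the finitely many values $\varphi(x-z)$, then $\sigma_t(x')=\sigma_t(x)$ for $x'$ close enough to $x$. The integrand is locally bounded, uniformly in $t$, so $g$ is continuous by dominated convergence. From $\sigma_t(x+z)=\sigma_t(x)+z$ and \eqref{eq:layers} we get $g(x+z)=g(x)+z$. By Lemma~\ref{lem:onto}, $g$ is onto.

Now fix $x$, and let $z\in\Z^d$ maximize $\varphi(x-z)$. Every nonempty $\sigma_t(x)$ contains $z$, so $c(\sigma_t(x))\in K+z$. By \eqref{eq:layers}, $g(x)$ is a convex combination of such points, and therefore $g(x)\in K+z$. Thus $\R^d=g(\R^d)\subset K+\Z^d$.
\end{proof}

\subsection{A reduction to flag nerves}

Suppose that $N(Q_1)\subset N(Q_2)$ and that $\Ne(Q_2)$ is flag. Every $\sigma\in\Ne(Q_1)$ satisfies $\sigma-\sigma\subset N(Q_2)$, so $\Ne(Q_1)\subset\Ne(Q_2)$. Observation~\ref{obs:sum} and Theorem~\ref{thm:nerve} then give \eqref{eq:comb}. The first part of Theorem~\ref{thm:dim} is thus a consequence of the next statement.

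\begin{prop}\label{prop:flag}
The nerve of a tile $Q\subset\R^d$ is flag in each of the following cases:
\begin{enumerate}
\item[(a)] $Q$ is a parallelepiped;
\item[(b)] $Q$ is a zonotope and the tiling is face to face;
\item[(c)] $d\le3$.
\end{enumerate}
\end{prop}

Case (a) is immediate. In suitable coordinates the translates of $Q$ are products of intervals, and pairwise intersecting intervals have a common point.

For (b) we use a theorem of Erdahl \cite{Erd99}. It says that such a zonotope, once centered, is the Voronoi cell of a positive definite form whose Delaunay subdivision is a \emph{dicing}. This means that there are linear forms $f_1,\dots,f_m$, integer-valued on $\Z^d$, such that the Delaunay cells are the closures of the regions cut out by the hyperplanes $\{f_i=k\}$, $1\le i\le m$, $k\in\Z$.

Let $\sigma-\sigma\subset N(Q)$. Any two points of $\sigma$ lie in a common Delaunay cell. So each $f_i$ is either constant on $\sigma$ or takes exactly two values there, which are consecutive integers. Let $b$ be the barycenter of $\sigma$, and let
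\[
C=\{x:\ k_i\le f_i(x)\le k_i+1\text{ for all }i\}
\]
be a Delaunay cell containing $b$. If $f_i$ is constant on $\sigma$, its value is $f_i(b)\in[k_i,k_i+1]$. Otherwise $f_i(b)$ lies strictly between the two values, and these must be $k_i$ and $k_i+1$. Hence $\sigma\subset C$, which means that $\sigma\in\Ne(Q)$.

\subsection{Dimension at most three}

The tilings in (c) need not be face to face, and the case that requires work is that of hexagonal prisms. We first treat their cross-sections.

\begin{lem}\label{lem:hex}
Let $H$ be a centrally symmetric convex hexagon, and let $\mathcal T,\mathcal T'$ be two tilings of the plane by translates of $H$. Then any finite family of pairwise intersecting members of $\mathcal T\cup\mathcal T'$ has a common point.
\end{lem}

\begin{proof}
Three lines through a point, parallel to the edges of $H$, divide the plane into six sectors. The angle of $H$ at any vertex consists of two of them. A half-plane bounded by one of the lines consists of three, so it cannot be filled by such angles. It follows that any tiling by translates of $H$ is edge to edge, with three tiles at each vertex. In particular, two distinct tiles that meet share an edge.

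By Helly's theorem it suffices to consider three distinct hexagons. Two of them belong to the same tiling, and so they share an edge $E$. Center $H$ at the origin, and translate the configuration so that $E=[-e,e]$. The two hexagons are then $H+m$ and $H-m$ for some $m$, and the four points $\pm m\pm e$ are the endpoints of two opposite edges of $H$. Every edge of $H$ contains one of these points. So if $h$ is the support function of $H$ and $u$ is normal to an edge, then
\[
h(u)=|\langle u,m\rangle|+|\langle u,e\rangle| .
\]
The third hexagon $H+b$ meets the other two, that is, $b\in(2H+m)\cap(2H-m)$. For each edge normal $u$ this gives
\[
\langle u,b\rangle\le2h(u)-|\langle u,m\rangle|=h(u)+|\langle u,e\rangle| .
\]
The right side is the support function of $H+E$, which has the same edge normals as $H$. Hence $b\in H+E$, and $H+b$ meets $E$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:flag}(c)]
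We use the following classical facts \cite{McM80}, \cite[Section 32]{Gru07}. A convex body that tiles by translations also has a face-to-face lattice tiling. In the plane it is a parallelogram or a centrally symmetric hexagon. In $\R^3$ it is a zonotope of one of Fedorov's five types, among which the prisms are the parallelepiped and the prism over a centrally symmetric hexagon. So the case $d\le2$ follows from (a) and Lemma~\ref{lem:hex}. Let $d=3$.

Suppose that $Q$ is not a prism. The dual of any lattice by which $Q$ tiles is a spectrum of $Q$, meaning that the exponentials with these frequencies form an orthogonal basis of $L^2(Q)$ \cite{Fug74}. Greenfeld and Lev \cite{GL17} proved that a spectral convex polytope in $\R^3$ which is not a prism has only one spectrum, up to translation. So $Q$ tiles by only one lattice. The tiling is therefore face to face, and (b) applies.

By (a), it remains to consider $Q=H\times[0,1]$ in suitable linear coordinates, with $H$ a hexagon. Take finitely many pairwise intersecting prisms of the tiling. Their vertical projections, which are intervals, contain a common height $s$. For almost every $\eta>0$, the horizontal planes at heights $s+\eta$ and $s-\eta$ contain no facet of the tiling, and they cut it in two planar tilings by translates of $H$. If $\eta$ is small, each of our prisms meets at least one of the two planes. By Lemma~\ref{lem:hex}, the bases of our prisms have a common point $x$, and $(x,s)$ belongs to all the prisms.
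\end{proof}

\subsection{A counterexample in dimension four}\label{ss:four}

Let $V$ be the four-dimensional space of real $3\times3$ matrices whose rows and columns all sum to $0$, with the Euclidean norm $\|x\|^2=\sum_{i,j}x_{ij}^2$. Let $\Lambda\subset V$ be the lattice of integer matrices. For $|\varepsilon|\le\frac1{10}$, put
\[
r(x)=x_{11}x_{22},\qquad q_\varepsilon(x)=\|x\|^2+\varepsilon\,r(x),
\]
and let $Q_\varepsilon$ be the Voronoi cell of $\Lambda$ for $q_\varepsilon$. Since $|r(x)|\le\frac12\|x\|^2$, we have
\begin{equation}\label{eq:compare}
\tfrac{19}{20}\|x\|^2\le q_\varepsilon(x)\le\tfrac{21}{20}\|x\|^2 .
\end{equation}
The cells $Q_\varepsilon$ are therefore uniformly bounded. Being Voronoi cells, they tile face to face by $\Lambda$.

\begin{lem}\label{lem:same}
The set $N(Q_\varepsilon)$ does not depend on $\varepsilon$.
\end{lem}

\begin{proof}
A vector $z\in\Lambda$ is a neighbor if and only if $z/2\in Q_\varepsilon$, that is, if and only if $z$ minimizes $q_\varepsilon$ on $z+2\Lambda$. In the class $2\Lambda$ the only minimizer is $0$.

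Consider another class, and view the entries of a matrix as the edges of $K_{3,3}$. The odd entries form a nonempty subgraph with even degrees, which must be a single cycle of length $\ell\in\{4,6\}$. Let $w$ have entries $+1$ and $-1$ alternately along this cycle, and $0$ elsewhere. Then $\pm w$ lie in the class and have squared norm $\ell$, while all its other elements have squared norm at least $\ell+1$. Since $21\ell<19(\ell+1)$, it follows from \eqref{eq:compare} that $\pm w$ are exactly the minimizers of $q_\varepsilon$ in the class.
\end{proof}

Let $J$ be the matrix with all entries equal to $1$, and let
\[
L=\{M-\tfrac13J:\ M\text{ an integer matrix whose rows and columns all sum to }1\}.
\]
This is a coset of $\Lambda$ in $V$. We have $\|M-\frac13J\|^2=\|M\|^2-1\ge2$, with equality exactly for permutation matrices. Hence $L\cap Q_0$ consists of the six points $p_\pi=M_\pi-\frac13J$, where $M_\pi$ is the matrix of $\pi\in S_3$. These points affinely span $V$, and
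\begin{equation}\label{eq:signs}
\sum_\pi\sgn(\pi)=0,\qquad\sum_\pi\sgn(\pi)\,p_\pi=0,\qquad\sum_\pi\sgn(\pi)\,r(p_\pi)=1 .
\end{equation}
The second identity holds because the even and the odd permutation matrices both sum to $J$. For the third, the constant and linear terms of $r(M_\pi-\frac13J)$ cancel in the sum, and $r(M_\pi)$ vanishes unless $\pi$ is the identity.

\begin{lem}\label{lem:hole}
For all sufficiently small $\varepsilon>0$, the body $\frac12Q_\varepsilon+\frac12Q_{-\varepsilon}$ contains no point of $L$.
\end{lem}

\begin{proof}
Suppose not. Then along a sequence $\varepsilon\to0$ there are $p\in L$ and $y_\varepsilon\in V$ with
\[
p+y_\varepsilon\in Q_\varepsilon,\qquad p-y_\varepsilon\in Q_{-\varepsilon}.
\]
The cells are uniformly bounded. After passing to a subsequence, we may assume that $p$ is constant and that $y_\varepsilon\to y$. In the limit $p\pm y\in Q_0$, so $p\in Q_0$ and $p$ is one of the six points $p_\pi$.

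Put $u_\pi=p_\pi-p\in\Lambda$, and write $r(\cdot,\cdot)$ for the symmetric bilinear form associated with $r$. For both signs and every $\pi$, the definition of the Voronoi cell gives
\begin{align*}
0&\le q_{\pm\varepsilon}(p_\pi\pm y_\varepsilon)-q_{\pm\varepsilon}(p\pm y_\varepsilon)\\
&=\pm\Big[\varepsilon\big(r(p_\pi)-r(p)\big)+2\langle y_\varepsilon,u_\pi\rangle\Big]+2\varepsilon\,r(y_\varepsilon,u_\pi),
\end{align*}
where we used $\|p_\pi\|=\|p\|$. Now $2|r(y_\varepsilon,u_\pi)|\le\|y_\varepsilon\|\,\|u_\pi\|\le3\|y_\varepsilon\|$, so
\begin{equation}\label{eq:two}
\Big|\varepsilon\big(r(p_\pi)-r(p)\big)+2\langle y_\varepsilon,u_\pi\rangle\Big|\le3\varepsilon\|y_\varepsilon\| .
\end{equation}
Letting $\varepsilon\to0$ shows that $y$ is orthogonal to every $u_\pi$, and hence $y=0$.

On the other hand, multiply the expression inside the absolute value in \eqref{eq:two} by $\sgn(\pi)$ and sum over $\pi$. By \eqref{eq:signs} the result is $\varepsilon$. Therefore $\varepsilon\le18\varepsilon\|y_\varepsilon\|$, which contradicts $y_\varepsilon\to0$.
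\end{proof}

A covering set meets every coset of the lattice. After identifying $\Lambda$ with $\Z^4$, Lemmas~\ref{lem:same} and~\ref{lem:hole} thus prove the second part of Theorem~\ref{thm:dim} for $d=4$.

For $d>4$, take the tiles $Q_{\pm\varepsilon}\times[0,1]^{d-4}$. They tile face to face and have the same neighbors. Their average is $(\frac12Q_\varepsilon+\frac12Q_{-\varepsilon})\times[0,1]^{d-4}$, which is not covering. This completes the proof of Theorem~\ref{thm:dim}.

\section{Proof of Theorem~\ref{thm:vol}}\label{sec:vol}

\subsection{The inequalities}

The bound $\mu(P_Q)\le\frac d{d+1}$ follows from Observation~\ref{obs:jung} and Theorem~\ref{thm:nerve}.

For the other statements, take $\varphi$ from Lemma~\ref{lem:pu}. The map
\[
x\longmapsto\sum_{z\in\Z^d}\varphi(x-z)\,z
\]
is continuous and commutes with integer translations, so it is onto by Lemma~\ref{lem:onto}. Hence every $y\in\R^d$ lies in $\conv\sigma$ for some $\sigma\in\Ne(Q)$. For each $z\in\sigma$ we then have
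\[
y-z\in\conv(\sigma-z)\subset P_Q .
\]
The convex hulls of sets of at most $d$ lattice points form a countable family of null sets. If $y$ lies in none of them, then $\#\sigma\ge d+1$. So almost every $y$ belongs to at least $d+1$ integer translates of $P_Q$. These translates form a locally finite family of closed sets, so the same is true for every $y$. Finally,
\[
|P_Q|=\int_{[0,1)^d}\#\{z\in\Z^d:\ y-z\in P_Q\}\,dy\ \ge\ d+1 .
\]

\subsection{An extremal tile}

For $x\in\R^d$ put $x_0=0$. Let $Q$ be the Voronoi cell of the form
\[
q(x)=\sum_{0\le i<j\le d}(x_i-x_j)^2 .
\]
This is the familiar permutohedral tile. Given $z\in\Z^d$, let $z'\in\{0,1\}^d$ be congruent to $z$ modulo $2$. Then $|z'_i-z'_j|\le|z_i-z_j|$ for all $i,j$, and the inequality is strict whenever $|z_i-z_j|\ge2$. As in Lemma~\ref{lem:same}, a neighbor minimizes $q$ in its class modulo $2$. It follows that
\[
P_Q\subset Z:=\{x:\ |x_i-x_j|\le1\text{ for }0\le i,j\le d\}.
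\]

The part of $Z$ on which $x_i$ is the smallest of $x_0,\dots,x_d$ is given by $0\le x_j-x_i\le1$ for $j\ne i$. It is a unimodular image of the unit cube. There are $d+1$ such parts, so $|P_Q|\le|Z|=d+1$.

Now let $y_i=i/(d+1)$. For any $x\in y+\Z^d$, the numbers $x_0,\dots,x_d$ are distinct multiples of $\frac1{d+1}$, so two of them differ by at least $\frac d{d+1}$. Hence $\mu(P_Q)\ge\mu(Z)\ge\frac d{d+1}$. Both inequalities of Theorem~\ref{thm:vol} are therefore equalities for $Q$. \qed

\section{Concluding remarks and open questions}\label{sec:rem}

\begin{itemize}
\item Let $\gamma_d$ be the infimum of $\mu(Q_1+Q_2)^{-1}$ over tiles in $\R^d$ with $N(Q_1)\subset N(Q_2)$. We have shown that $\gamma_d=2$ for $d\le3$, and that $\frac32+\frac1{2d}\le\gamma_d<2$ for $d\ge4$. Taking products with a segment shows that the sequence is nonincreasing. We know neither $\gamma_4$ nor the limit.

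\item An improvement of the coefficient of $t$ in \eqref{eq:free} would have to use the fact that $Q_2$ is covering. Indeed, equality holds when $s=0$, $Q_1$ is the permutohedral tile and $Q_2=\frac12P_{Q_1}$.

\item We have not classified the equality cases in Theorem~\ref{thm:vol}. If $|P_Q|=d+1$, the proof shows that the integer translates of $P_Q$ cover almost every point exactly $d+1$ times. Must $P_Q$ then be a unimodular image of the polytope $Z$?

\item By the argument before Proposition~\ref{prop:flag}, at least one of the tiles of Section~\ref{ss:four} has a nerve that is not flag. It would be of interest to characterize the tiles whose nerve is flag, and to decide whether they are the only tiles $Q_2$ for which $N(Q_1)\subset N(Q_2)$ always implies \eqref{eq:comb}.
\end{itemize}

\end{document}
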